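# Linear Charge–Potential Laws in Metallic Alloys: a Non-perturbative Derivation from Density Functional Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In supercell calculations for metallic alloys, the net charge of a site is an almost linear function of its Madelung potential. Existing explanations rest on numerical fits, single-site approximations or first-order perturbation theory. We prove this law, with an explicit bound on its error, in all-electron Thomas–Fermi theory. No shape approximation, effective medium, adjustable screening length or expansion in the disorder is used. For random bcc, fcc and hcp alloys with a wide range of nuclear charges, the correlation coefficient of charge and potential is below −0.995 at every concentration and in every supercell. For the parameters of CuZn and CuPd it is below −0.997. We then show that, in the limit of large nuclear charges, the same bounds hold for self-consistent Kohn–Sham solutions, apart from a vanishing fraction of sites and uniformly in the supercell size.

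## I. Introduction

Faulkner, Wang and Stocks [1] found numerically that the charge excesses $q_i$ and Madelung potentials $V_i$ of the sites occupied by a species $\alpha$ obey the "$qV$ law"

$$a_\alpha q_i+V_i\simeq k_\alpha . \tag{1}$$

Wolverton et al. [2] obtained an averaged form of Eq. (1) from a postulated model for the charges, and Pinski [3] observed it in Thomas–Fermi (TF) calculations. Bruno, Zingales and Milici [4] reproduced it by applying a local field to an impurity in the Coherent Potential Approximation (CPA+LF). They found that $q$ stays linear even where the density does not. Their evidence was numerical, and their comparison with supercells required an assumed screening length. They left open both the reason for the extended linearity and its derivation from density functional theory.

Ruban and Skriver [5] found, again numerically, that the slope in units of the atomic radius is nearly universal. They also showed that the lines acquire a width beyond the single-site approximation. The charge excess functional [6] takes Eq. (1) as its input. In the generalised CPA [7], a single-site ansatz makes the charge a function of the local field, and linearity comes from truncating an expansion. Most recently, Ho et al. [8] derived the joint statistics of $q$ and $V$ in a one-band lattice Hartree model, to first order in the site energies. To our knowledge, none of these works bounds the error in Eq. (1) for a nonlinear, self-consistent alloy.

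In this paper we obtain such a bound. Our main result is that, in TF theory,

$$\operatorname{Var}(a_\alpha q_i+V_i)\le w^2\operatorname{Var}V_i ,$$

where $a_\alpha$ and the small number $w$ are explicit and independent of the concentrations and of the supercell. The inequality controls curvature and scatter together. Its proof combines Teller's monotonicity lemma [9,10] and Harris's correlation inequality [11] with a new estimate on the direction in which any substitution moves the point $(V_i,q_i)$.

Section II defines the model and bounds its potential. Section III derives the response of a site, the values of $w$, the $qV$ law and its extension to Kohn–Sham theory. Section IV discusses the meaning and the limits of the results.

## II. Charge transfers in the Thomas–Fermi alloy

### A. Site charges and Madelung potentials

We use Hartree units. A periodic supercell, regarded as a torus, contains $N$ nuclei at fixed positions $X_j$. A *configuration* is a choice of the charges $Z_j$ from a finite set in $[Z_-,Z_+]$, with $Z_->0$. Let $d$ be the smallest distance between nuclei, periodic images included. Let $D(x)$ be the distance from $x$ to the nearest nucleus, and $r_c=\max D$.

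The electrostatic potential $\phi$, measured from the Fermi level, and the electron density $\rho$ satisfy

$$-\Delta\phi+\gamma\phi_+^{3/2}=4\pi\sum_jZ_j\delta_{X_j},\qquad 4\pi\rho=\gamma\phi_+^{3/2},\qquad \gamma=\frac{8\sqrt2}{3\pi}. \tag{2}$$

Integrating Eq. (2) shows that the supercell is neutral. Existence of a solution is standard (cf. [10,12]): once cut-off Coulomb singularities are subtracted, Eq. (2) is the Euler equation of a convex coercive functional. The solution is $C^2$ away from the nuclei, and $\phi-Z_j/|x-X_j|$ is continuous at $X_j$.

Fix a radius $R<d$, and let $q_i$ be the number of electrons in the sphere $|x-X_i|<R$, minus $Z_i$. Let $V_i$ be the potential energy of an electron at $X_i$ due to all charges outside that sphere, measured from the Fermi level. This is the full Madelung potential, of which the usual lattice sum is the point-charge approximation. Denote by a bar the average over $|x-X_i|=r$. The theorems of Gauss and Newton give, exactly,

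$$q_i=R^2\bar\phi'(R),\qquad V_i=-\bar\phi(R)-\frac{q_i}{R}=-(r\bar\phi)'(R). \tag{3}$$

### B. Bounds valid in every configuration

A subsolution satisfies the first of Eqs. (2) with $\le$, and a supersolution with $\ge$, in the sense of distributions.

*A subsolution $\phi_1$ lies below a supersolution $\phi_2$.* By Kato's inequality [13],

$$\Delta(\phi_1-\phi_2)_+\ge\gamma\,(\phi_{1+}^{3/2}-\phi_{2+}^{3/2})\,\mathbf 1_{\phi_1>\phi_2}\ge0 .$$

Hence $(\phi_1-\phi_2)_+$ is constant on the torus. A positive constant would force $\phi_{2+}=0$, which contradicts the integral of the inequality for $\phi_2$. In particular, raising nuclear charges raises $\phi$ everywhere. This is Teller's lemma. We now apply the comparison to three barriers.

**Lower barrier.** We use a variant of Sommerfeld's approximation to the free atom [14]:

$$f(r)=\frac{Z_i}{r(1+z)^4},\qquad z^4=\frac{\gamma^2Z_ir^3}{144}>\frac{Z_ir^3}{100},\qquad v=\frac z{1+z}. \tag{4}$$

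Differentiation gives

$$\frac{r^2\Delta f}{f}=\frac{12z^2+3z/4}{(1+z)^2}\ge12v^2=\gamma r^2f^{1/2}.$$

Evaluate $f$ at the distance to the nearest periodic image of $X_i$. Since $f$ decreases, the kinks on the Voronoi faces add a non-negative measure to the Laplacian. We therefore have a subsolution, and $\phi(x)\ge f(|x-X_i|)>0$.

**Upper barrier.** Put $b=d/2$, $t=(r/b)^7$ and

$$U(r)=\frac{144}{\gamma^2r^4}\Big(1+\frac{4t}3\Big)\quad(r\le b),\qquad U(r)=U(b)\quad(r>b). \tag{5}$$

Then $U'(b)=0$, and $\Delta U=12U/r^2\le\gamma U^{3/2}$ for $r<b$. So $U(D)$ is a supersolution away from the nuclei, and it exceeds $\phi$ near them. Thus $(\phi-U(D))_+$ is subharmonic and vanishes somewhere, which gives $\phi\le U(D)$ whatever the nuclear charges.

**Compressed atoms.** Let $F$ be the potential of the neutral TF atom of charge $Z_-$ confined to a sphere of radius $r_c$ [15], so that $F'(r_c)=0$. Extend it as a constant for $r>r_c$. It is non-increasing by Gauss's theorem. Also $F(r_c)>0$, since otherwise uniqueness for the radial equation would make $F$ constant. Choose

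$$\tau\ge\max\Big\{\frac{2r_c}{d},\ \Big(\frac{Z_+}{Z_-}\Big)^{1/3},\ \frac R{d-R}\Big\}. \tag{6}$$

The function $F(D)$ is a subsolution, by the same argument on kinks. By scaling, $\tau^4F(\tau r)$ is the neutral atom of charge $\tau^3Z_-\ge Z_+$ in a sphere of radius $r_c/\tau\le d/2$. These spheres are disjoint, and the potential joins a positive constant outside them with zero slope. This gives a supersolution, so

$$F(D)\le\phi\le\tau^4F(\tau D). \tag{7}$$

For $r=|x-X_i|\le R$ we have $\min(r,d-r)\le D\le r$, and Eq. (6) gives $\tau D\ge r$. Hence $F(r)\le\phi\le\tau^4F(r)$ in the sphere.

We express these bounds through the local screening wave number, $\kappa^2=\frac32\gamma\phi^{1/2}$. Define the non-increasing function $K_0=\frac32\gamma\max(F,f)^{1/2}$. In the sphere, and in every configuration with the given $Z_i$,

$$\frac{18v^2}{r^2}\le K_0(r)\le\kappa^2(x)\le\tau^2K_0(r). \tag{8}$$

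If $R\le d/2$, Eq. (5) gives in addition $\kappa^2\le18\sqrt{7/3}\,/r^2<30/r^2$.

## III. Response of a site to its environment

### A. The response to finite substitutions

Keep $Z_i$ fixed and raise the charges on any non-empty set of other sites. Let $\phi_1$ and $\phi_2$ be the potentials before and after. Away from the substituted nuclei, $\psi=\phi_2-\phi_1\ge0$ obeys

$$\Delta\psi=m\psi,\qquad \kappa_1^2\le m(x)\le\kappa_2^2 ,$$

by the mean value theorem. The strong maximum principle gives $\psi>0$ away from the nuclei, and $\psi$ is bounded near $X_i$. Therefore $u=r\bar\psi$ satisfies

$$u''=Ku,\qquad u(0)=0,\qquad K(r)=\overline{m\psi}\,/\,\bar\psi . \tag{9}$$

Because $\psi$ is positive, $K$ is a weighted average of $m$. *It obeys the bounds (8) on $\kappa^2$, however large or anisotropic $\psi$ may be.*

The function $u$ is positive and convex, so $u'\ge u/r>0$. Define the penetration depth $\lambda=u/u'$. Equations (3) and (9) give

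$$\delta V_i=-u'(R)<0,\qquad \delta q_i=[R-\lambda(R)]\,|\delta V_i|, \tag{10}$$

$$\lambda'=1-K\lambda^2,\qquad\lambda(0)=0. \tag{11}$$

Equation (11) has a comparison principle. Suppose $y\ge0$, $y(0)=0$ and $y'\ge1-Ky^2$. Then $(\lambda-y)'\le-K(\lambda+y)(\lambda-y)$, so $(\lambda-y)_+$ cannot increase and $\lambda\le y$. In the same way, $y'\le1-Ky^2$ implies $\lambda\ge y$.

Let $u_0$ solve Eq. (9) with $K=K_0$ and $u_0'(0)=1$, and put $\lambda_0=u_0/u_0'$. Since $K\ge K_0$, we have $\lambda\le\lambda_0$. The quantity $u_0'^2-K_0u_0^2$ starts at 1 and has differential $-u_0^2\,dK_0\ge0$, so $1-K_0\lambda_0^2>0$. It follows that

$$(\lambda_0/\tau)'\le1-K_0\lambda_0^2\le1-K(\lambda_0/\tau)^2 ,$$

and hence

$$\lambda_0/\tau\le\lambda\le\lambda_0 . \tag{12}$$

We have proved the following.

**Theorem 1.** *Starting from any configuration, raise the nuclear charges on any set of sites other than $i$. Then $V_i$ decreases, and*

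$$s_-|\delta V_i|\le\delta q_i\le s_+|\delta V_i|, \tag{13}$$

*with $s_-=R-\lambda_0(R)>0$ and $s_+=R-\lambda_0(R)/\tau$.*

The same argument solves the TF version of the local field problem of Ref. [4], a single sphere with $V=\Phi$ prescribed. Take two radial solutions with $q_1\le0$ and $\phi_2(R)=A\phi_1(R)>0$, where $A>1$. Then $\phi_1$ is non-increasing, and comparison in the sphere gives $\phi_1\le\phi_2\le A\phi_1$. Equation (12) applies with $K_0=\kappa_1^2$ and $\tau=A^{1/4}$.

Let $\lambda_1$ be the depth $\lambda_0(R)$ for this $K_0$. Every chord of $q(\Phi)$ between the two states then has a slope of modulus between

$$R-\lambda_1\quad\text{and}\quad R-\lambda_1\,[\rho_1(R)/\rho_2(R)]^{1/6}.$$

If $\lambda_1\le0.35R$, a field that doubles the boundary density changes the slope by less than 6 per cent.

### B. Explicit results: the slopes

For any pair $s_\pm$ satisfying Eq. (13), define

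$$s=\frac{s_++s_-}2,\qquad w=\frac{s_+-s_-}{s_++s_-}. \tag{14}$$

To bound $\lambda_0$, try $y=r/(1+P)$. By Eq. (8), the inequality $y'\ge1-K_0y^2$ holds if

$$rP'+P+P^2\le18v^2 .$$

Take $P=\beta\min(v,v_0)^2$. Since $rv'=\frac34v(1-v)$, it suffices that

$$\tfrac12\beta(5-3v)+\beta^2v^2\le18\qquad(0\le v\le v_0).$$

The left side is convex in $v$, so only the endpoints need checking.

- For $(v_0,\beta)=(1/2,\,5.6)$ the endpoint values are $14$ and $17.64$. If $Z_iR^3\ge100$, then $v(R)\ge1/2$, $P(R)=1.4$ and $\lambda_0(R)\le5R/12$.
- For $(v_0,\beta)=(3/5,\,5.16)$ they are $12.9$ and less than $17.85$. If $Z_iR^3\ge507$, then $v(R)\ge3/5$, $P(R)=1.8576$ and $\lambda_0(R)<0.35R$.

If $R\le d/2$, then $K<30/r^2$, and comparison with $y=r/6$ gives $\lambda(R)\ge R/6$. So for non-overlapping spheres with $Z_iR^3\ge100$, Eq. (13) holds with the universal values

$$s_-=\tfrac7{12}R,\qquad s_+=\tfrac56R ,$$

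for any arrangement of the nuclei and any other species.

On the common lattices the window is narrower. The ratio $2r_c/d$ is $\sqrt{5/3}$ for bcc and $\sqrt2$ for fcc and ideal hcp. We may therefore take $\tau=\sqrt2$ whenever $Z_+/Z_-\le2\sqrt2$ and $R\le(2-\sqrt2)d\approx0.586\,d$. This includes the Wigner–Seitz radii, $0.569\,d$ for bcc and $0.553\,d$ for fcc and hcp. Inserting the bounds on $\lambda_0(R)$ into

$$w=\frac{(1-1/\tau)\,\lambda_0(R)}{2R-(1+1/\tau)\,\lambda_0(R)}$$

gives the widths in Table I.

**Table I.** Bounds on the width $w$ and, by Theorem 2 below, on the correlation coefficient.

| Case | Geometry | Nuclear charges | $w$ | $\operatorname{corr}(q_i,V_i)$ |
|---|---|---|---|---|
| (a) | arbitrary, $R\le d/2$ | $Z_iR^3\ge100$, others arbitrary | $3/17$ | $<-0.984$ |
| (b) | bcc, fcc or ideal hcp, $R\le(2-\sqrt2)d$ | $Z_iR^3\ge100$, $Z_+/Z_-\le2\sqrt2$ | $<0.095$ | $<-0.995$ |
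| (c) | as in (b) | $Z_iR^3\ge507$, $Z_+/Z_-\le2\sqrt2$ | $<0.074$ | $<-0.997$ |

With Wigner–Seitz spheres, the three systems of Ref. [4] have $R^3>19.6$, $Z_i\ge29$ and $Z_+/Z_-\le46/29$. They all belong to case (c).

### C. Results for random alloys: the $qV$ law

Fix $Z_i$ and occupy the other sites independently. The number of species and their probabilities are arbitrary, provided that at least one site is random.

By Eq. (13), both $q_i+s_-V_i$ and $-(q_i+s_+V_i)$ are non-decreasing functions of every $Z_j$ with $j\neq i$. Harris's inequality [11] states that two non-decreasing functions of independent variables have non-negative covariance. With $e=q_i+sV_i$, our two functions are $e-wsV_i$ and $-e-wsV_i$. Therefore

$$\operatorname{Var}e\le w^2s^2\operatorname{Var}V_i .$$

Expanding this and using the arithmetic–geometric mean inequality, as in the classical reverse Schwarz inequalities, we obtain

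$$-2s\operatorname{Cov}(q_i,V_i)\ge\operatorname{Var}q_i+s_+s_-\operatorname{Var}V_i\ge2\sqrt{s_+s_-\operatorname{Var}q_i\operatorname{Var}V_i}.$$

Here $s_+s_-=s^2(1-w^2)$. Pairing each of the two functions with the non-decreasing function $-V_i$ also places $-\operatorname{Cov}(q_i,V_i)/\operatorname{Var}V_i$ in $[s_-,s_+]$. This proves our main result.

**Theorem 2.** *In the random TF alloy, with $a=1/s$,*

$$\operatorname{Var}(aq_i+V_i)\le w^2\operatorname{Var}V_i,\qquad \operatorname{corr}(q_i,V_i)\le-\sqrt{1-w^2}. \tag{15}$$

*The least-squares slope of $q_i$ against $V_i$ lies in $[-s_+,-s_-]$.*

**Ordered and correlated configurations.** Let the subscripts 0 and 1 refer to the environments made only of the lightest and only of the heaviest species. Then $L=V_0-V_1$ is the full range of $V_i$. For any configuration, Eq. (13) gives $|e-e_0|\le ws(V_0-V_i)$ and $|e-e_1|\le ws(V_i-V_1)$. With $k=(e_0+e_1)/2s$, it follows that

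$$|aq_i+V_i-k|\le wL/2 .$$

In case (c), every configuration lies within 3.7 per cent of $L$ from one straight line.

**A single large supercell.** Suppose all sites are equivalent and have the same concentrations. Raising $Z_j$ adds $\delta Z_j$ electrons, with $\delta\rho\ge0$ everywhere. The spheres have bounded overlap, so $\sum_{i\ne j}\delta q_i$ is bounded independently of $N$. By Eq. (13), so is $\sum_{i\ne j}|\delta V_i|$. The values $q_i$ and $V_i$ themselves are bounded by Eq. (7).

The species-resolved site averages of $q,V,q^2,qV,V^2$ therefore change by $O(1/N)$ in one substitution, when normalised by $N$. By the Efron–Stein inequality [16] their variances are $O(1/N)$. Equation (15) thus describes the $qV$ plot of one typical large supercell.

### D. Results for the Kohn–Sham alloy

Following Lieb and Simon [10], place charges $Z_j/h^3$ at the points $hX_j$, use spheres of radius $hR$, and let $h\to0$. The conditions of Table I are invariant under this scaling. Measure lengths, charges and one-electron energies in units of $h$, $h^{-3}$ and $h^{-4}$. The Kohn–Sham equations on the torus become

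$$H=-\tfrac{h^2}2\Delta-\phi_h+v_{xc},\qquad-\Delta\phi_h=4\pi\Big(\sum_jZ_j\delta_{X_j}-\rho_h\Big),\qquad\rho_h=h^3\Gamma(x,x). \tag{16}$$

Spin is summed over. The density matrix $\Gamma$ fills the states below the Fermi level, which is at zero, so it minimises $\operatorname{Tr}H\Gamma$ over $0\le\Gamma\le1$. We assume only that

$$-C_0h^2\rho_h^{1/3}\le v_{xc}\le0 ,$$

as holds in the local density approximation. Uniqueness of the solution is not assumed. Define $q_i^h$ and $V_i^h$ from $\phi_h$ by Eq. (3). Below, $h$ is small, and $C$ denotes constants independent of $h$, $N$ and the configuration.

Convergence of the density for a fixed molecule is classical [10]. We need an estimate that is uniform in $N$ and that also controls the potential relative to the Fermi level. We obtain it by bounding $\operatorname{Tr}H\Gamma$ from both sides.

**Preliminaries.** Put $\varepsilon=h^{2/11}$ and $\eta=\varepsilon^5$, so that $h^2/\eta^2=\varepsilon$. Let $g$ be smooth, radial and supported in $|x|<\eta$, with $\int g^2=1$ and $\int|\nabla g|^2\le C\eta^{-2}$. Write

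$$\sigma_\eta=g^2*\sigma,\qquad T[\sigma]=\tfrac3{10}(3\pi^2)^{2/3}\!\int\sigma^{5/3},\qquad \mathcal T[\Gamma]=h^3\operatorname{Tr}\big(-\tfrac{h^2}2\Delta\big)\Gamma .$$

We use the coherent-state estimates (Ref. [12], Sec. V) and the Lieb–Thirring inequality [17]. For each $\sigma\ge0$ there is a density matrix $0\le\Gamma_\sigma\le1$ of density $\sigma_\eta$, and, with a constant $c_0>0$,

$$\begin{aligned}\mathcal T[\Gamma_\sigma]&\le T[\sigma]+C\varepsilon\textstyle\int\sigma,\\ \mathcal T[\Gamma]&\ge T[(\rho_h)_\eta]-C\varepsilon N,\\ \mathcal T[\Gamma]&\ge c_0\textstyle\int\rho_h^{5/3}-Ch^2N .\end{aligned} \tag{17}$$

The first two carry over to the torus unchanged, because $g$ has small support. The third follows from the inequality in $\mathbb R^3$ by localising to balls of radius $d/4$ and averaging over their centres.

By Eq. (7), the TF solution obeys $\phi\le C/D$ and $0<\rho_*\le\rho\le CD^{-3/2}$, with a uniform constant $\rho_*$. The density $\rho$ minimises $T[\sigma]-\int\phi\sigma$ over all $\sigma\ge0$. Call the minimum $E_0$; then $|E_0|\le CN$.

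By Newton's theorem, $Y=|x|^{-1}-g^2*|x|^{-1}$ vanishes for $|x|>\eta$ and satisfies $0\le Y\le|x|^{-1}$ and $|\nabla Y|\le|x|^{-2}$. We have $\phi-\phi_\eta=Y*(\sum_jZ_j\delta_{X_j}-\rho)$ and $Y*\rho\le C\eta^{1/2}$. Hence

$$\int|\phi-\phi_\eta|^{5/2}\le CN\eta^{1/2}=CN\varepsilon^{5/2}. \tag{18}$$

Finally, let $\xi=\phi_h-\phi$ and $I=\int|\nabla\xi|^2=-4\pi\int\xi(\rho_h-\rho)$.

**Lower bound.** Combine the last two inequalities (17) with weights $1-\varepsilon$ and $\varepsilon$. By homogeneity,

$$(1-\varepsilon)T[(\rho_h)_\eta]-\int\phi\,(\rho_h)_\eta\ge(1-\varepsilon)^{-3/2}E_0 .$$

By Young's inequality,

$$|\phi-\phi_\eta|\rho_h+C_0h^2\rho_h^{4/3}\le\varepsilon c_0\rho_h^{5/3}+C\varepsilon^{-3/2}|\phi-\phi_\eta|^{5/2}+Ch^4\varepsilon^{-1}\rho_h .$$

Using Eq. (18), we find

$$h^3\operatorname{Tr}H\Gamma\ge E_0-\int\xi\rho_h-C\varepsilon N=E_0-\int\xi\rho+\frac I{4\pi}-C\varepsilon N. \tag{19}$$

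**Upper bound.** Use the trial state $\Gamma_\sigma$ with $\sigma=\rho+\varepsilon^{1/2}\operatorname{sgn}\xi$, where $h$ is so small that $\sigma\ge\rho_*/2$. The term with $v_{xc}$ is non-positive and can be dropped. Taylor's formula gives $T[\sigma]-\int\phi\sigma\le E_0+C\varepsilon N$. Hölder's inequality and Eq. (18) give $|\int\phi(\sigma-\sigma_\eta)|\le C\varepsilon N$.

Next, $\sigma\le CD^{-3/2}$, $|\nabla Y|\le\eta^{1/2}|x|^{-5/2}$, and $|x|^{-5/2}*|x|^{-3/2}=C|x|^{-1}$. Only boundedly many nuclei contribute at each point, so $|\nabla Y*\sigma|\le C\eta^{1/2}/D$. Consequently

$$\Big|\int\xi(\sigma-\sigma_\eta)\Big|=\frac1{4\pi}\Big|\int\nabla\xi\cdot(\nabla Y*\sigma)\Big|\le\frac I{8\pi}+C\eta N .$$

Since $\operatorname{Tr}H\Gamma\le\operatorname{Tr}H\Gamma_\sigma$,

$$h^3\operatorname{Tr}H\Gamma\le E_0-\int\xi\rho-\varepsilon^{1/2}\!\int|\xi|+\frac I{8\pi}+C\varepsilon N. \tag{20}$$

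Equations (19) and (20) together give

$$I\le C\varepsilon N,\qquad\int|\xi|\le C\varepsilon^{1/2}N. \tag{21}$$

**Site quantities.** Regard the charges as functions of the sphere radius. Then $q_i^h(r)-q_i(r)=r^2\bar\xi_i'(r)$. The function $q_i^h$ is non-decreasing, and $q_i$ is uniformly Lipschitz near $R$. Bounding $q_i^h(R)$ by its averages over $[R-\ell,R]$ and $[R,R+\ell]$ gives

$$|q_i^h-q_i|\le C\ell+\frac C\ell\int_{R-\ell}^{R+\ell}|\bar\xi_i'|\,dr .$$

By the Schwarz inequality and bounded overlap, the site average of the right side is at most $C\ell+C(\varepsilon/\ell)^{1/2}$. We choose $\ell=\varepsilon^{1/3}$.

Also $|\bar\xi_i(R)|\le C\int(|\bar\xi_i|+|\bar\xi_i'|)\,dr$ over a fixed interval around $R$. By Eq. (21), its site average is $O(\varepsilon^{1/2})$. Equation (3) now yields

$$\frac1N\sum_i\big(|q_i^h-q_i|+|V_i^h-V_i|\big)\le Ch^{2/33}. \tag{22}$$

**Non-degeneracy.** To pass to correlation coefficients, we need the TF variances to stay away from zero. Consider a bcc, fcc or ideal hcp alloy with fixed positive concentrations of at least two species. Let $j$ be a nearest neighbour of $i$ that is not one of its periodic images, and raise $Z_j$.

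In the ball of radius $d-R/2$ about $X_j$, Eq. (7) gives $m\le C|x-X_j|^{-1/2}$. By the maximum principle, $\psi$ is at least $4\pi\,\delta Z_j$ times the positive Dirichlet Green's function of $-\Delta+C|x-X_j|^{-1/2}$ in that ball. The ball contains a fixed cap of the sphere $|x-X_i|=R$. So $|\delta V_i|\ge\bar\psi(R)\ge1/C$ in every configuration.

It follows that $\operatorname{Var}V_i\ge\operatorname{Var}\mathbb E[V_i\,|\,Z_j]\ge1/C$. By Eq. (13), the same holds for $q_i$.

Now discard the sites where the summand in Eq. (22) exceeds $h^{1/33}$. Their fraction is at most $Ch^{1/33}$. The TF values are uniformly bounded, so the first and second moments of the remaining data differ from the TF moments by $O(h^{1/33})$. Theorem 2 then gives the following.

**Theorem 3.** *Every self-consistent Kohn–Sham solution, in every configuration, satisfies Eq. (22). For the random alloys just specified, sample the configurations and the sites of one species. After omitting a fraction at most $Ch^{1/33}$ of the sample,*

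$$\operatorname{corr}(q^h,V^h)\le-\sqrt{1-w^2}+Ch^{1/33},$$

*with $C$ independent of the supercell size.*

For a fixed finite cluster, case (a) extends to the many-electron Schrödinger equation. The barriers (4) and (5) and Eqs. (9)–(11) hold in $\mathbb R^3$, where the comparison principle uses $\phi\to0$ at infinity. In the scaling above, the density of a neutral many-electron ground state converges weakly in $L^1$ to the TF density [10,12]. Up to constants, $q_i$ and $V_i$ are integrals of the density against bounded functions, and there are finitely many configurations. The exact correlation coefficient is therefore below $-0.984$ for all sufficiently small $h$.

## IV. Conclusions

We have derived the $qV$ law from a density functional, to all orders in the disorder and with an explicit error. Within TF theory, this answers two questions left open in Ref. [4].

i) *The slope needs no assumed screening length.* By Eq. (10), it is the capacitance of a sphere of radius $R-\lambda$. The depth $\lambda$ is fixed by the electron density inside the sphere, while relaxation on all other sites is included in $V_i$. The window $[7R/12,\,5R/6]$ is a rigorous counterpart of the near universality seen in Ref. [5].

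ii) *The linearity does not require a weak field.* A finite perturbation alters the slope only through $\lambda$, which is a fraction of $R$ and varies at most as the inverse sixth root of the density. Anisotropic environments only change the weights in the average (9). The density can thus respond nonlinearly while the charge remains nearly linear.

The results have limits. Table I is proved at physical nuclear charges for the TF functional. For Kohn–Sham theory it is proved only asymptotically, and the rate in Theorem 3 is too slow to certify those numbers for real CuZn or CuPd. Nor should the TF slopes be read as predictions for those alloys. Case (c) gives slopes between $0.65R$ and $R$, whereas Ref. [5] reports $0.63R$ and the supercell values quoted in Ref. [4] correspond to about $0.4R$–$0.6R$. At finite $h$, Friedel oscillations destroy the positivity of $\psi$, so a sharp bound in that regime will require a different argument.
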